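# Primitive ideals of quantum $GL_3$ from the Gauss decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Lenagan found explicit generators for all primitive ideals of $\mathcal O_q(GL_3(k))$, for $k$ algebraically closed and $q$ not a root of unity. We give a short proof of their theorem. Inverting the two leading principal minors does not change the lattice of two-sided ideals. In the localized algebra, each proposed generator of a primitive ideal either kills a variable or expresses a variable as a monomial in the others. The proof uses neither stratification theory nor the classification of torus-invariant prime ideals.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field of any characteristic, and let $q\in k^\times$ not be a root of unity. The algebra $\mathcal O_q(M_3(k))$ has generators $X_{ij}$, $1\le i,j\le 3$, and, for $i<l$ and $j<m$, the relations
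$$
\begin{aligned}
X_{ih}X_{lh}&=qX_{lh}X_{ih}, & X_{hj}X_{hm}&=qX_{hm}X_{hj}\quad(1\le h\le 3),\\
X_{im}X_{lj}&=X_{lj}X_{im}, & X_{ij}X_{lm}-X_{lm}X_{ij}&=(q-q^{-1})X_{im}X_{lj}.
\end{aligned}
$$
Its quantum minors are $[i|j]=X_{ij}$, $[il|jm]=X_{ij}X_{lm}-qX_{im}X_{lj}$, and the central element
$$D=\sum_{\pi\in S_3}(-q)^{\ell(\pi)}X_{1\pi(1)}X_{2\pi(2)}X_{3\pi(3)}.$$
Put $A=\mathcal O_q(GL_3(k))=\mathcal O_q(M_3(k))[D^{-1}]$, and let $\tau$ be the automorphism $X_{ij}\mapsto X_{ji}$.

Writing permutations in one-line notation, define ideals
$$
\begin{aligned}
Q^+_{321}&=0, & Q^+_{231}&=\langle X_{31}\rangle, & Q^+_{312}&=\langle [23|12]\rangle,\\
Q^+_{132}&=\langle X_{31},X_{21}\rangle, & Q^+_{213}&=\langle X_{31},X_{32}\rangle, & Q^+_{123}&=\langle X_{31},X_{21},X_{32}\rangle .
\end{aligned}
$$
For $w=(w_+,w_-)\in S_3\times S_3$, put
$$Q_w=Q^+_{w_+}+\tau\bigl(Q^+_{w_-^{-1}}\bigr),\qquad w^\tau=(w_-^{-1},w_+^{-1}),$$
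so that $\tau(Q_w)=Q_{w^\tau}$. Table 1 attaches to $w$ a list of elements $g_i=e_i-\alpha_if_i$, $1\le i\le n$, with parameters $\alpha_i\in k^\times$.

**Table 1.**
$$
\begin{array}{r|l|l}
&w&g_1,\dots,g_n\\ \hline
1&(321,321)&D-\alpha_1,\quad [23|12]-\alpha_2X_{13},\quad [12|23]-\alpha_3X_{31}\\
2&(321,231)&D-\alpha_1,\quad [23|12]-\alpha_2X_{13}\\
3&(321,312)&D-\alpha_1,\quad X_{12}X_{23}-\alpha_2X_{31}\\
4&(321,123)&D-\alpha_1,\quad X_{22}[23|12]-\alpha_2X_{31}\\
5&(231,231)&D-\alpha_1,\quad [13|23]-\alpha_2X_{21},\quad [12|13]-\alpha_3X_{32}\\
6&(231,132),\ (132,231)&D-\alpha_1,\quad X_{11}X_{23}-\alpha_2X_{32}\\
7&(231,213),\ (213,231)&D-\alpha_1,\quad X_{12}X_{33}-\alpha_2X_{21}\\
8&(132,132)&X_{11}-\alpha_1,\quad [23|23]-\alpha_2,\quad X_{23}-\alpha_3X_{32}\\
9&(213,213)&X_{33}-\alpha_1,\quad [12|12]-\alpha_2,\quad X_{12}-\alpha_3X_{21}\\
10&(132,123)&X_{11}-\alpha_1,\quad X_{22}X_{33}-\alpha_2\\
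11&(213,123)&X_{11}X_{22}-\alpha_1,\quad X_{33}-\alpha_2\\
12&(123,123)&X_{11}-\alpha_1,\quad X_{22}-\alpha_2,\quad X_{33}-\alpha_3\\
13&w_+\ne w_-\text{ of equal sign}&D-\alpha_1
\end{array}
$$

For each of the ten pairs $w$ not shown, $w^\tau$ is shown, and the list for $w$ is the image under $\tau$ of the list for $w^\tau$. These ideals and lists are exactly those of [GL, Figures 1 and 6].

**Theorem 1** (Goodearl–Lenagan [GL, Theorem 5.5]). *For every $w\in S_3\times S_3$ and all $\alpha_1,\dots,\alpha_n\in k^\times$, the ideal*
$$P_w(\alpha)=Q_w+\langle g_1,\dots,g_n\rangle$$
*of $A$ is primitive. Every primitive ideal of $A$ has this form.*

### Previous work

Hodges and Levasseur [HL] classified the primitive ideals of $\mathcal O_q(SL_3(\mathbb C))$, and Joseph [J] treated semisimple groups. They obtain the ideals as contractions from localizations, without generators in the algebra itself.

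The proof of Theorem 1 in [GL] starts from three substantial results: the stratification theory of Goodearl and Letzter [GLe], the complete primeness of all primes of $A$, and the classification, with generators, of the torus-invariant primes [GL1, GL2]. It computes the centres of 36 localizations, using different quantum tori for different groups of cases [GL, Lemma 4.3]. It then proves that the proposed ideals are prime [GL, Lemma 5.3]. That step uses generalized Weyl algebra presentations in some cases and interdependent regularity arguments in others.

Yakimov [Y] later computed the corresponding centres for all simple groups, again describing the primitive ideals as contractions. Brown and Goodearl [BG2] use Theorem 1 as an input, and Fryer [F] adapts the method of [GL] to the Poisson setting. I know of no proof of Theorem 1 other than the original one.

### What is new

The contribution of this paper is a simpler proof. It needs none of the three results above, and no lemma of [GL]. It rests on two observations.

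1. The algebra $A$ and its localization $B$ at $X_{11}$ and $[12|12]$ have the same lattice of two-sided ideals. Hence generators may be computed in $B$.
2. One set of coordinates on $B$ serves all 36 cases. In these coordinates each centre is given by the intersection of two out of six fixed lattices, and each relation $g_i=0$ eliminates one variable. A single argument then proves primeness in every case.

The only case-by-case work left is rewriting Table 1 in the new coordinates.

The algebra $B$ is the well-known quantum big cell [DL, Theorem 4.6; J, Proposition 9.2.14]. It is noted in [GL1] that the *prime* ideals of $A$ avoid the leading principal minors. We need the correspondence for *all* ideals, because $P_w(\alpha)$ is not known in advance to be prime. The algebra $U$ below is the quantum Heisenberg algebra, whose spectrum was found by Malliavin [M]. We prove everything we use about $B$ and $U$.

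## 2. Standard facts

We use the following background.

**(F1) Quantum minors.** The algebra $A$ is a noetherian domain of Gelfand–Kirillov dimension $9$, and each quantum minor commutes with its own entries [BG, PW]. We have $\tau[I|J]=[J|I]$. There is also an automorphism $\theta$ of $A$ with
$$\theta[I|J]=[I^*|J^*]D^{-1},\qquad\text{where $*$ interchanges}\quad 1\leftrightarrow12,\quad 2\leftrightarrow13,\quad 3\leftrightarrow23 .$$
To obtain $\theta$, compose three standard maps [PW, Lemma 4.3.1; KLR, Lemma 4.1]:

- the scaling $X_{ij}\mapsto(-q)^{j-i}X_{ij}$;
- the anti-automorphism $[I|J]\mapsto[w_0J|w_0I]$, where $w_0(i)=4-i$;
- the antipode $[I|J]\mapsto(-q)^{\Sigma I-\Sigma J}[J^c|I^c]D^{-1}$.

**(F2) Localization** [MR, 2.1.16]. Let $R$ be a noetherian domain. We write $R'=R[c^{-1}]$ if $c\in R$ is a unit of a ring $R'\supseteq R$ and $R'=\bigcup_m Rc^{-m}=\bigcup_m c^{-m}R$. Then $R'$ is noetherian. For every ideal $I$ of $R$, the set $IR'$ is an ideal of $R'$, and
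$$IR'\cap R=\{r\in R: rc^m\in I\text{ for some }m\}.$$
Every ideal $J$ of $R'$ equals $(J\cap R)R'$. These operations match the primes of $R'$ with the primes of $R$ containing no power of $c$.

**(F3) Nullstellensatz** [BG, Chapter II.7]. Call a prime *locally closed* if it is not the intersection of the primes strictly containing it. Every locally closed prime of $A$ is primitive. If $P$ is a primitive ideal of $A$, then the centre of the Goldie quotient ring $\operatorname{Fract}(A/P)$ is $k$.

**(F4) Growth** [KL, Proposition 3.15]. If $I$ is a nonzero ideal of a $k$-algebra $R$ that is a domain, then $\operatorname{GKdim}R/I\le\operatorname{GKdim}R-1$.

A *quantum torus* is a Laurent polynomial algebra whose variables commute up to nonzero scalars. Our *monomials* may carry any nonzero scalar coefficient.

## 3. Passing to the big cell

### The coordinates

Let $U$ be the algebra with generators $x,y,u,v$ and relations
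$$
\begin{gathered}
xy=u+v,\qquad yx=q^{-1}u+qv,\qquad uv=vu,\\
xu=qux,\qquad xv=q^{-1}vx,\qquad yu=q^{-1}uy,\qquad yv=qvy.
\end{gathered}\tag{1}
$$
Since $q^2\neq1$, both $u$ and $v$ are linear combinations of $xy$ and $yx$. Grade $U$ by $\deg x=(1,0)$ and $\deg y=(0,1)$.

By (1), the elements $1,x^m,y^m$ ($m\ge1$) span $U$ as a right $k[u,v]$-module. Let $V$ be the quantum torus on $x,u,v$, with the commutation rules in (1). Sending $y$ to $x^{-1}(u+v)$ defines a graded homomorphism $U\to V$. It takes $y^m$ to $x^{-m}$ times a nonzero polynomial in $u,v$. Hence $U$ embeds in $V$, and
$$U\text{ is a free right module over the polynomial ring }k[u,v].\tag{2}$$

Let $\bar U$ be a second copy of $U$, with generators $\bar x,\bar y,\bar u,\bar v$ and the same grading. Form the skew Laurent extension
$$B=(U\otimes\bar U)[d_1^{\pm1},d_2^{\pm1},D^{\pm1}].$$
Here $D$ is central, $d_1d_2=d_2d_1$, and
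$$d_1p=q^apd_1,\qquad d_2p=q^bpd_2\qquad\text{for }p\in U\otimes \bar U\text{ of degree }(a,b).$$

**Lemma 2.** *The assignments*
$$d_1=X_{11},\quad d_2=[12|12],\quad x=X_{21},\quad y=[13|12],\quad u=d_2X_{31},\quad v=q^{-1}d_1[23|12],$$
*together with $\bar x=\tau x$, $\bar y=\tau y$, $\bar u=\tau u$, $\bar v=\tau v$ and $D\mapsto D$, identify $B$ with $A[(d_1d_2)^{-1}]$.*

*Proof.* We first check the relations of $B$ in $A$. Expanding the minors gives
$$xy=q^{-1}X_{11}X_{21}X_{32}-qX_{12}X_{21}X_{31}=u+v .$$
The defining relations of $A$, and the fact that minors commute with their entries, give
$$
\begin{gathered}
d_1d_2=d_2d_1,\qquad d_1x=qxd_1,\qquad d_1y=yd_1,\qquad x\bar x=\bar xx,\qquad x\bar y=\bar yx,\\
xu=qux,\qquad xv=q^{-1}vx .
\end{gathered}
$$
Up to the central factor $D^{-1}$, the map $\theta$ interchanges $d_1\leftrightarrow d_2$, $x\leftrightarrow y$ and $\bar x\leftrightarrow\bar y$. Also $\theta u=qvD^{-2}$ and $\theta v=q^{-1}uD^{-2}$. Applying $\theta$ and $\tau$ to the relations just found therefore gives all the others, except $uv=vu$ and its transpose. That relation holds because $u$ commutes with $xy=u+v$. So we have a homomorphism $B\to\operatorname{Fract}A$.

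By the definition of a minor,
$$d_1X_{ij}=[1i|1j]+qX_{1j}X_{i1}\qquad(i,j\in\{2,3\}).\tag{3}$$
Applying $\theta$ to the cases $(i,j)=(2,2)$ and $(2,3)$ gives
$$d_2[13|13]=Dd_1+q\bar yy,\qquad d_2[13|23]=D\bar x+q[12|23]y.\tag{4}$$
The image of $B$ contains the first row and column of $(X_{ij})$. It contains $[13|13]$ by (4), and so every $X_{ij}$ by (3). Thus it contains $A$.

Since $U\subseteq V$, the algebra $B$ lies in a quantum torus on nine variables. It is therefore a domain of GK dimension at most $9$, and the homomorphism is injective by (F4). Finally, any element of $B$ is brought into $A$ by multiplying on either side by a power of $d_1d_2$. ∎

### No ideal is lost

Call an element $c$ of a ring $R$ *transparent* if $rc\in I$ implies $r\in I$, for every two-sided ideal $I$ and every $r\in R$. Products of transparent elements are transparent. If $c$ in (F2) is transparent, then $I\mapsto IR'$ is an isomorphism between the lattices of all ideals of $R$ and $R'$, and it matches primes with primes.

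The next lemma is a form of the standard argument on torsion in noetherian bimodules.

**Lemma 3.** *Let $R$ be a noetherian $k$-algebra with generating set $G$, and let $c\in R$. Suppose that for all $m\geq1$,*
$$\text{(i)}\ \ Gc^m\subseteq c^{m-1}R,\qquad\qquad\text{(ii)}\ \ c^{m-1}\in Rc^mR .$$
*Then $c$ is transparent.*

*Proof.* Let $I$ be an ideal. The left ideals $J_m=\{r:rc^m\in I\}$ increase, so their union $J$ equals $J_m$ for some $m$. By (i), $J_mG\subseteq J_{m+1}$, so $JR=J$. Repeated use of (ii) gives $Rc^mR=R$. Hence $J=JRc^mR=Jc^mR\subseteq I$. ∎

**Proposition 4.** *The map $I\mapsto IB$ is an isomorphism from the lattice of ideals of $A$ to that of $B$, and it matches primes with primes.*

*Proof.* Since $\theta d_1=d_2D^{-1}$, it suffices to show that $d_1$ is transparent in $A$. It commutes up to scalars with $D^{-1}$ and with the entries in the first row and column. For $i,j\ge2$, induction on $m$ gives
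$$d_1^mX_{ij}-X_{ij}d_1^m=q(1-q^{-2m})\,d_1^{m-1}X_{1j}X_{i1}.$$
This proves (i). It also shows that $Ad_1^mA$ contains $d_1^{m-1}X_{1j}X_{i1}$ for $i,j\ge2$. The same is trivially true when $i=1$ or $j=1$.

The formula for $D$ and its transpose show that $\sum_jX_{1j}A=A=\sum_iX_{i1}A$. Hence $\sum_{i,j}X_{1j}X_{i1}A=A$, and (ii) follows. ∎

## 4. The quotients of $B$

For $\sigma\in S_3$, let $U_\sigma=U/J_\sigma$ be as in Table 2. The descriptions of the quotients follow directly from (1). The last column defines a subgroup $\Lambda_\sigma$ of $\mathbb Z^4=\{(a,b,s,t)\}$, used in Lemma 6.

**Table 2.**
$$
\begin{array}{c|c|l|c|l}
\sigma&J_\sigma&U_\sigma&\text{normal variables}&\text{equations of }\Lambda_\sigma\\ \hline
321&0&U&u,\ v&a=b,\ \ t=-s,\ \ a\equiv s \bmod 2\\
231&\langle u\rangle&k\langle x,y\mid yx=qxy\rangle&x,\ y&s=-b,\ \ t=a\\
312&\langle v\rangle&k\langle x,y\mid yx=q^{-1}xy\rangle&x,\ y&s=b,\ \ t=-a\\
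132&\langle x\rangle&k[y]&y&a=t=0\\
213&\langle y\rangle&k[x]&x&b=s=0\\
123&\langle x,y\rangle&k&\text{none}&a=b=0
\end{array}
$$

Lemma 2 and the identity $d_1X_{32}=y+q\bar xX_{31}$ show that $Q_\sigma^+$ and $J_\sigma$ generate the same ideal of $B$. Therefore
$$B_w:=B/Q_wB=(U_{w_+}\otimes\bar U_{w_-^{-1}})[d_1^{\pm1},d_2^{\pm1},D^{\pm1}].$$

Fix $w$. The *normal variables* of $B_w$ are those of its two tensor factors. Each commutes up to a scalar with every generator of $B_w$. Let $\nu$ be their product, with $\nu=1$ if there are none.

Put $V_{321}=V$. For $\sigma\ne321$, let $V_\sigma$ be the quantum torus on the normal variables of $U_\sigma$. Then
$$B_w\ \subseteq\ C:=B_w[\nu^{-1}]\ \subseteq\ T:=(V_{w_+}\otimes\bar V_{w_-^{-1}})[d_1^{\pm1},d_2^{\pm1},D^{\pm1}].$$
The algebra $T$ is a quantum torus. It is obtained from $C$ by inverting $x$ if $w_+=321$, and $\bar x$ if $w_-=321$. All three rings are noetherian domains.

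**Lemma 5.** *Extension of ideals is a lattice isomorphism from $C$ to $T$.*

*Proof.* Suppose $w_+=321$. The element $x$ commutes up to a scalar with every generator of $C$ except $y$. By (1),
$$yx^m=x^{m-1}(q^{-m}u+q^mv),\qquad q^mx^my-yx^m=(q^m-q^{-m})\,x^{m-1}u .$$
Since $u$ is a unit of $C$, Lemma 3 shows that $x$ is transparent. The same holds for $\bar x$ when $w_-=321$. ∎

Write a monomial of $T$ as $p\,p'd_1^sd_2^tD^l$, where $p$ is unbarred and $p'$ is barred. If $\deg p=(a,b)$, call $(a,b,s,t)$ the *type* of the monomial.

**Lemma 6.** *Taking the type and the exponent of $D$ identifies the group of central monomials of $T$, modulo scalars, with $(\Lambda_{w_+}\cap\Lambda_{w_-})\times\mathbb Z$.*

*Proof.* We first determine when $M=pd_1^sd_2^t$ commutes with $V_\sigma$, for a monomial $p\in V_\sigma$.

- Let $\sigma=321$ and $p=x^hu^iv^j$. Conjugation by $M$ multiplies $x,u,v$ by $q^{s-i+j}$, $q^{s+t+h}$, $q^{s+t-h}$. The condition is $h=0$ and $s=-t=i-j$. Then $a=b=i+j$.
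- Let $\sigma=231$ or $312$, so that $yx=q^{\pm1}xy$ and $p=x^ay^b$. Conjugation multiplies $x,y$ by $q^{s\pm b}$, $q^{t\mp a}$.
- In the other three cases $V_\sigma$ is commutative. Conjugation multiplies $x$, if present, by $q^s$, and $y$, if present, by $q^t$.

Recall that $q$ is not a root of unity. So, given $(a,b,s,t)$, a suitable $p$ of degree $(a,b)$ exists exactly when $(a,b,s,t)\in\Lambda_\sigma$, and it is then unique up to a scalar.

Now $p\,p'd_1^sd_2^tD^l$ commutes with $d_1$ and $d_2$ exactly when $\deg p'=(-a,-b)$. Barred and unbarred variables commute. Hence a central monomial with given type and given $l$ exists exactly when
$$(a,b,s,t)\in\Lambda_{w_+}\quad\text{and}\quad(-a,-b,s,t)\in\Lambda_{w_-^{-1}},$$
and it is unique up to a scalar. By Table 2, the second condition is equivalent to $(a,b,s,t)\in\Lambda_{w_-}$. ∎

## 5. Proof of the theorem

**Proposition 7.** *Let $I$ be the ideal of $B_w$ generated by $g_1,\dots,g_n$. Then:*

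1. *the elements $e_i,f_i$ are units of $C$, and $z_i=e_if_i^{-1}$ is central;*
2. *$IC$ is a maximal ideal of $C$;*
3. *$IC\cap B_w=I$.*

*Proof.* The map $\tau$ induces an isomorphism $B_w\to B_{w^\tau}$ that respects normal variables. So we may assume that $w$ appears in Table 1.

**Proof of 1.** Let $N$ be the subalgebra of $B_w$ generated by the normal variables and $d_1^{\pm1},d_2^{\pm1},D^{\pm1}$. Write $\sim$ for equality up to a nonzero scalar. Up to $\sim$, the order of factors in a monomial does not matter.

We have $X_{21}=x$, $X_{12}=\bar x$, $[12|13]=\bar y$, and
$$X_{31}\sim u/d_2,\qquad X_{13}\sim\bar u/d_2,\qquad [23|12]\sim v/d_1,\qquad [12|23]\sim\bar v/d_1 .$$
Equations (1), (3), (4) and the formula for $D$ give the following rules in $B_w$:
$$
\begin{array}{ll}
X_{22}\sim d_2/d_1&\text{if }X_{12}=0,\\
X_{32}\sim y/d_1&\text{if }X_{31}=0,\\
X_{23}\sim\bar y/d_1&\text{if }X_{13}=0\text{ or }X_{21}=0,\\
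{[13|23]}\sim\bar xD/d_2\ \text{ and }\ \bar u=\bar x\bar y&\text{if }[12|23]=0,\\
{[23|23]}\sim D/d_1&\text{if }X_{12}=X_{13}=0,\\
X_{33}\sim D/d_2&\text{if }X_{31}=X_{32}=0\text{ or }X_{13}=X_{23}=0.
\end{array}
$$
Substitute these into Table 1. Each pair $e_i,f_i$ becomes a pair of monomials of $N$ with no normal variable in common. In particular, both are units of $C$. Their quotients $z_i$ are shown, up to scalars, in Table 3. The lattice bases in that table are read off from the equations in Table 2. Its last column is used in the proof of 3.

**Table 3.**
$$
\begin{array}{r|l|l|l}
&z_1,\dots,z_n&\text{basis of }\Lambda_{w_+}\cap\Lambda_{w_-}&\xi_1,\dots,\xi_n\\ \hline
1&D,\ \ vd_2/(\bar ud_1),\ \ \bar vd_2/(ud_1)&(1,1,-1,1),\ (-1,-1,-1,1)&D,\ v,\ \bar v\\
2&D,\ \ vd_2/(\bar x\bar yd_1)&(1,1,-1,1)&D,\ v\\
3&D,\ \ \bar x\bar yd_2/(ud_1)&(-1,-1,-1,1)&D,\ u\\
4&D,\ \ vd_2^2/(ud_1^2)&(0,0,-2,2)&D,\ v\\
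5&D,\ \ \bar xD/(xd_2),\ \ \bar yd_1/y&(-1,0,0,-1),\ (0,-1,1,0)&D,\ x,\ y\\
6&D,\ \ \bar yd_1/y&(0,-1,1,0)&D,\ y\\
7&D,\ \ \bar xD/(xd_2)&(-1,0,0,-1)&D,\ x\\
8&d_1,\ \ D/d_1,\ \ \bar y/y&(0,0,1,0),\ (0,-1,0,0)&d_1,\ D,\ y\\
9&D/d_2,\ \ d_2,\ \ \bar x/x&(0,0,0,1),\ (-1,0,0,0)&D,\ d_2,\ x\\
10&d_1,\ \ D/d_1&(0,0,1,0)&d_1,\ D\\
11&d_2,\ \ D/d_2&(0,0,0,1)&d_2,\ D\\
12&d_1,\ \ d_2/d_1,\ \ D/d_2&(0,0,1,0),\ (0,0,0,1)&d_1,\ d_2,\ D\\
13&D&\varnothing&D
\end{array}
$$

Compare the types of the $z_i$ with the listed bases. By Lemma 6, the $z_i$ are central, and they form a basis of the group $L$ of central monomials of $T$ modulo scalars.

**Proof of 2.** Since $g_i=(z_i-\alpha_i)f_i$, we have $IT=\sum_i(z_i-\alpha_i)T$. We use the usual argument for quantum tori.

Choose one monomial in each coset of $L$. These monomials form a basis of $T$ over $k[z_1^{\pm1},\dots,z_n^{\pm1}]$, so their images form a $k$-basis of $T/IT$. They are joint eigenvectors for conjugation by the variables of $T$, and different cosets give different systems of eigenvalues. A nonzero ideal of $T/IT$ is stable under conjugation, so it contains one of these basis elements, which is a unit. Thus $IT$ is maximal. By Lemma 5, so is $IC$.

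**Proof of 3.** Like $f_i$, the element $g_i=(z_i-\alpha_i)f_i\in N$ commutes up to a scalar with every generator of $B_w$ and of $N$. Hence $K=\sum_i g_iN$ is an ideal of $N$, and $I=B_wK$.

By (2), $B_w$ is a free right $N$-module; it equals $N$ unless $w_+$ or $w_-$ is $321$. So $B_w/I$, as a right $N$-module, is a direct sum of copies of $N/K$.

We claim that $N/K$ embeds in $T/IT$. Table 3 shows that, after multiplication by a unit of $N$, the relation $g_i=0$ reads
$$\xi_i=\text{a monomial of $N$ in the other variables}.$$
The right side is a unit of $N$ whenever $\xi_i$ is. The system is triangular: $\xi_i$ does not occur in $z_j$ for $j<i$, once the first two entries of row 9 are interchanged. Therefore $N/K$ is spanned by the monomials of $N$ that involve no $\xi_i$.

By the same triangularity, every nontrivial product of powers of the $z_i$ involves some $\xi_i$. So these spanning monomials, taken up to scalars, lie in distinct cosets of $L$. They are thus linearly independent in $T/IT$, which proves the claim.

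Since $\nu$ is a unit of $T/IT$, right multiplication by $\nu$ is injective on $N/K$, and hence on $B_w/I$. By (F2), $IC\cap B_w=I$. ∎

**Proof of Theorem 1.** Fix $w$ and $\alpha$. By Proposition 7 and (F2), $I$ is a prime of $B_w$ that does not contain $\nu$. Since $IC$ is maximal, every strictly larger prime contains a power of the normal element $\nu$, and so contains $\nu$. Thus $I$ is locally closed.

The preimage of $I$ in $B$ is $P_w(\alpha)B$. By Proposition 4, $P_w(\alpha)$ is a locally closed prime of $A$. It is primitive by (F3).

Conversely, let $P$ be a primitive ideal of $A$. There is a row $\sigma$ of Table 2 such that the prime $PB$ contains $J_\sigma$ but none of the normal variables in that row. Indeed, the lowest row with $J_\sigma\subseteq PB$ has this property. Making the same choice for $\bar U$, we obtain $w$ such that $Q_wB\subseteq PB$ and the prime $P'=PB/Q_wB$ of $B_w$ contains no normal variable. These variables are normal elements, so $P'$ contains no power of $\nu$.

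By (F2), the rings
$$A/P\ \subseteq\ B_w/P'\ \subseteq\ C/P'C$$
are successive localizations, so they have the same Goldie quotient ring. By (F3), the central units $z_i$ become scalars $\alpha_i\in k^\times$ in $C/P'C$.

For these scalars, $IC\subseteq P'C$, and equality holds because $IC$ is maximal. Contracting to $B_w$ gives $I=P'$. Hence $P_w(\alpha)B=PB$, and $P=P_w(\alpha)$ by Proposition 4. ∎

## 6. Complements

The primitive ideals of $\mathcal O_q(SL_3(k))=A/\langle D-1\rangle$ are the images of those $P_w(\alpha)$ that contain $D-1$. By Table 3, the condition is $\alpha_1\alpha_2=1$ in rows 8–11 and their transposes, $\alpha_1\alpha_2\alpha_3=1$ in row 12, and $\alpha_1=1$ otherwise. This is [GL, Corollary 5.6].

Our proof also gives the property from which [GL] deduces that the primitive quotients are Auslander–Gorenstein and Cohen–Macaulay.

**Corollary 8.** *List the generators of $Q^+_{w_+}$, then those of $\tau(Q^+_{w_-^{-1}})$, then $g_1,\dots,g_n$, each in the order of Section 1. Every term is normal and regular modulo the ideal generated by the preceding terms.*

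*Proof.* The element $X_{31}$ commutes up to scalars with all the $X_{ij}$. So do $X_{21}$ and $X_{32}$ modulo $\langle X_{31}\rangle$. Applying $\theta$ and $\tau$ gives the required normality for all generators of $Q_w$. Their initial segments generate a strictly increasing chain of ideals $Q_{w'}$. By Proposition 4, each $A/Q_{w'}$ embeds in the domain $B_{w'}$. This gives regularity.

By Table 1 and the same commutation rules, each $f_i$ commutes up to scalars with all the $X_{jl}$ in $A/Q_w$. Hence so does $g_i=(z_i-\alpha_i)f_i$, which is therefore normal.

Finally, the proof of Proposition 7(3) applies unchanged to $g_1,\dots,g_m$ for $m<n$, with $L$ replaced by the group generated by $z_1,\dots,z_m$. Together with Proposition 4 and Lemma 5, it gives an embedding
$$A/(Q_w+\langle g_1,\dots,g_m\rangle)\ \hookrightarrow\ T\Big/\sum_{i\le m}(z_i-\alpha_i)T .$$
The ring on the right is free over the central domain $k[z_{m+1}^{\pm1},\dots,z_n^{\pm1}]$. So $g_{m+1}=(z_{m+1}-\alpha_{m+1})f_{m+1}$ is regular in it. ∎
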